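\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\eps}{\epsilon}
\newcommand{\as}{\alpha_s}
\newcommand{\re}{\mathrm{Re}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}

\begin{document}

\begin{center}
{\large\bf Electroweak Contributions to Squark Pair Production:\\
Exact Range and NNLL Resummation}

\vspace{4mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We extend the electroweak contributions to squark--squark production to
next--to--next--to--leading logarithmic (NNLL) accuracy in the combined
resummation of soft and Coulomb gluons. This accuracy had been reached only
for gluino exchange. The missing ingredient, which we derive in closed form,
is the one--loop supersymmetric QCD correction to wino and bino exchange at
threshold. For equal squark and gluino masses it lowers the ratio of the wino
and gluino amplitudes by 20 to 30\% in our examples. We also prove optimal
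bounds on the leading order electroweak contribution to the production of two
$SU(2)$ doublet squarks. They hold for every wino mass and phase, every collider
energy and any parton densities. For equal squark and gluino masses of 3 TeV
the allowed range is $-65$ to $+100\%$.
\end{abstract}

\section{Introduction}

Supersymmetry protects the weak scale from large quantum corrections, and the
search for colored superpartners is a central task of the LHC. For heavy
squarks of the first generation a leading reaction is $qq\to\tilde q\tilde q$,
since it starts from two valence quarks and can proceed in an $S$--wave. A
recent analysis finds that it raises the squark mass limit in realistic models
to between 2.6 and 3.0 TeV \cite{agashe}.

The QCD part of this cross section, due to gluino exchange, is known at
next--to--leading order (NLO) \cite{nlo}. Its threshold logarithms and Coulomb
singularities have been resummed to NNLL accuracy \cite{bfs,hard,bpsw,fast}.

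Less is known about wino and bino exchange. Bornhauser, Drees, Dreiner and Kim
\cite{bddk} computed these electroweak (EW) contributions at leading order
(LO). Scanning the wino mass, they found changes between $-40$ and $+55\%$ in
the rate for two $SU(2)$ doublet squarks. The effect was largest for a wino as
heavy as the squarks, which they traced to the form of the propagator. Other LO
scans can be found in refs.~\cite{kribs,agashe}. The most accurate calculation
is that of Germer, Hollik, Mirabella and Trenkel \cite{germer}, who added all
terms of ${\cal O}(\as^2\alpha)$ and corrected a color factor of
ref.~\cite{bddk}. The interference with QCD is thus known at NLO, and the
squared EW amplitude at LO. To our knowledge neither has been
resummed.\footnote{NLO EW corrections to squark--antisquark production, which
we do not treat, are given in ref.~\cite{hollik}. Numerical NLO QCD results for
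the exchange of a color singlet Majorana fermion exist in non--supersymmetric
dark matter models \cite{dm}.}

Here we go beyond these results in two ways. First, we replace the scans by
bounds which hold for every EW gaugino mass, Eqs.~(\ref{bounduu}) and
(\ref{boundud}). They cannot be improved without using information on the
parton densities. Second, we compute the one--loop hard matching coefficient for
EW gaugino exchange, Eq.~(\ref{Me}). This brings both the interference and the
squared EW amplitude to NNLL accuracy in QCD, Eqs.~(\ref{res}) and (\ref{xi}).
The corrections differ substantially from those to gluino exchange, so the two
mechanisms do not share a $K$--factor.

Section 2 contains the Born cross sections, the bounds and the resummation. In
Sec.~3 we evaluate the closed formulas for a few spectra, and Sec.~4 summarizes.
The loop calculation is carried out in the Appendix.

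\section{Formalism}

We consider $q(p_1)q'(p_2)\to\tilde q_L\tilde q'_L$ with massless quarks, a
common squark mass $m$, and no squark or CKM mixing. The index $a=1,2,3$ labels
$U(1)_Y$, $SU(2)$ and $SU(3)$, with gaugino masses $M_a$ and couplings
$\alpha_1=g'^2/4\pi$, $\alpha_2$ and $\alpha_3=\as$. The index $e$ takes only
the values 1 and 2. Gaugino--higgsino mixing is neglected unless stated
otherwise. All results also hold for the charge conjugate reactions.

\subsection{General Formula}

Two quark doublets combine to color $c=6$ or $\bar3$, and to isospin $I=1$ or
$0$. The product of the generators on the two quark lines has eigenvalues
\beq
\kappa_3=\tfrac13,\,-\tfrac23\quad(c=6,\bar3),\qquad
\kappa_2=\tfrac14,\,-\tfrac34\quad(I=1,0),\qquad
\kappa_1=\tfrac1{36}\,.
\eeq
The Casimir invariants of a doublet are $C_3=C_F=4/3$, $C_2=3/4$ and
$C_1=1/36$.

Let $\beta=(1-4m^2/\hat s)^{1/2}$. The variable $\tau=-\hat t$ ranges over
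$[\tau_-,\tau_+]$, where
\beq \label{kin}
\tau_++\tau_-=\hat s-2m^2,\qquad \tau_+-\tau_-=\hat s\beta,\qquad
\tau_+\tau_-=m^4 .
\eeq
We write $\langle f,g\rangle=\int d\tau\,f^*g$ and
$\|f\|^2=\langle f,f\rangle$. The operator $P$ exchanges $\hat t$ and $\hat u$.
It preserves the norm, and the parts $f_\pm=\frac12(1\pm P)f$ are orthogonal.

Only the mass term of the gaugino propagator contributes. Up to a phase, the
$t$--channel amplitude is $8\pi\,\bar v(p_2)P_Lu(p_1)\,F^{cI}$, with
\beq \label{master}
F^{cI}(\tau)=\sum_a\alpha_a\kappa_a\,d_{M_a}(\tau),\qquad
d_M(\tau)=\frac{M}{|M|^2+\tau}\,.
\eeq
Within one generation there is also a $u$--channel term $\pm PF^{cI}$. The upper
sign applies to the symmetric states $(6,1)$ and $(\bar3,0)$. Using
$|\bar vP_Lu|^2=\hat s$ and averaging over spins and colors, we obtain
\begin{align}
\hat\sigma_{uu}=\hat\sigma_{dd}&=\frac{2\pi}{9\hat s}
 \Big[6\|F^{61}_+\|^2+3\|F^{\bar31}_-\|^2\Big], \label{suu}\\
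\hat\sigma_{ud}&=\frac{\pi}{9\hat s}
 \Big[6\|F^{61}_+\|^2+3\|F^{\bar30}_+\|^2
 +6\|F^{60}_-\|^2+3\|F^{\bar31}_-\|^2\Big]. \label{sud}
\end{align}

The bounds rest on one integral. By Eq.~(\ref{kin}),
\beq \label{norm}
\|d_M\|^2=\frac{|M|^2\hat s\beta}{(|M|^2+\tau_+)(|M|^2+\tau_-)}
=\frac{\hat s\beta}{\hat s+(|M|-m^2/|M|)^2}\,.
\eeq
At every energy this is largest for $|M|=m$. Therefore
$\|d_M\|^2/\|d_{M_3}\|^2\le1+(|M_3|-m^2/|M_3|)^2/\hat s$, and the right--hand
side is largest at $\hat s=4m^2$. Writing $f=\as d_{M_3}$, we conclude that for
all complex $M$ and all $\hat s$
\beq \label{rho}
\alpha_e\|d_M\|\le\rho_e\|f\|,\qquad
\rho_e\equiv\frac{\alpha_e}{\as}\,\frac{|M_3|^2+m^2}{2m|M_3|}\,.
\eeq

In the following $R$ is the ratio of the full cross section to the pure QCD
one. With couplings taken at a fixed scale, the hadronic ratio is an average of
partonic ratios with non--negative weights. A bound that holds for all $\hat s$
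thus also holds for the hadronic cross section, and for each bin in the
invariant mass of the pair.

\subsection{$uu\to\tilde u_L\tilde u_L$ and $dd\to\tilde d_L\tilde d_L$}

For arbitrary neutralino masses, phases and mixing, the LO ratio satisfies
\beq \label{bounduu}
\big|\sqrt{R}-1\big|\le\tfrac34\rho_2+\tfrac1{12}\rho_1\,.
\eeq

To see this, write $F^{c1}=\kappa_3f+n$. Here $n=\sum_kc_kd_{m_k}$ is a sum
over neutralinos, and $8\pi c_k$ is the square of the quark--squark--neutralino
coupling. The mixing matrix is unitary, so
$\sum_k|c_k|=\alpha_2/4+\alpha_1/36$. Eq.~(\ref{rho}) then gives
\beq \label{nbound}
\|n\|\le\big(\tfrac14\rho_2+\tfrac1{36}\rho_1\big)\|f\|\,.
\eeq
The bracket in Eq.~(\ref{suu}) is the squared length of the sum of a QCD vector
and an EW vector. Their own squared lengths are
\beq
\tfrac23\|f_+\|^2+\tfrac43\|f_-\|^2\ge\tfrac23\|f\|^2
\qquad{\rm and}\qquad 6\|n_+\|^2+3\|n_-\|^2\le6\|n\|^2 .
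\eeq
The triangle inequality yields $|\sqrt R-1|\le3\|n\|/\|f\|$, which proves
Eq.~(\ref{bounduu}).

Now take unmixed gauginos with $|M_1|=|M_2|=m$, and let $\hat s\to4m^2$. The
upper limit is reached if both $M_e/M_3$ are positive. The lower limit is
reached if both are negative, provided the right--hand side of
Eq.~(\ref{bounduu}) is at most 1.

\subsection{$ud\to\tilde u_L\tilde d_L$}

We first omit the bino. If $\rho_2\le32/33$, then for every complex $M_2$
\beq \label{boundud}
1-2\rho_2+\tfrac{33}{32}\rho_2^2\;\le\;R\;\le\;
1+2\rho_2+\tfrac{33}{32}\rho_2^2\,.
\eeq

The triangle inequality is too weak to show this, because the wino has a larger
weight in the odd partial waves. With $g=\alpha_2d_{M_2}$, Eq.~(\ref{sud}) gives
\beq \label{Rud}
R=1+\frac{2\,\re\langle f,Pg\rangle+\frac{33}{32}\|g_+\|^2
+\frac{57}{32}\|g_-\|^2}{\|f\|^2}\,.
\eeq
After removal of their constant phases, $f$ and $g$ are positive and
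decreasing. Their odd parts then have the same sign at each $\tau$, so that
\beq
0\le\langle f,Pg\rangle=\langle f_+,g_+\rangle-\langle f_-,g_-\rangle
\le\|f\|\,\|g_+\|\,.
\eeq
Let $z=\|g_+\|/\|f\|$. Eq.~(\ref{rho}) implies $z\le\rho_2$ and
$\|g_-\|^2\le(\rho_2^2-z^2)\|f\|^2$. Restoring the phases, we find
\beq \label{zbound}
1-2z+\tfrac{33}{32}z^2\le R\le1+2z-\tfrac34z^2+\tfrac{57}{32}\rho_2^2\,.
\eeq
The left side decreases for $z\le32/33$, and the right side increases for
$z\le4/3$. Setting $z=\rho_2$ proves Eq.~(\ref{boundud}). Both limits are
reached at threshold for $|M_2|=m$ and real $M_2/M_3$. Eq.~(\ref{zbound}) also
shows that $R\ge1/33$ for any $\rho_2$.

For quarks of different generations there is no interference. Neutral and
charged wino exchange then add at most
$\frac92(\frac1{16}+\frac14)\rho_2^2=\frac{45}{32}\rho_2^2$ to $R=1$. For
$\rho_2\le32/33$ this range lies inside that of Eq.~(\ref{boundud}), as does
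the range (\ref{bounduu}) with $\rho_1=0$. Hence Eq.~(\ref{boundud}) also holds
for the sum over all pairs of doublet squarks. By the triangle inequality,
restoring the bino shifts $\sqrt R$ by at most $\rho_1/12$ for identical
squarks, and by at most $\rho_1/(12\sqrt2)$ otherwise.

A slightly wider range holds for arbitrary mixing. The two color amplitudes are
then $\kappa_3f+n\pm P\chi$, where $n$ describes neutralino exchange and
$\chi=\frac12\alpha_2\sum_kU_{k1}V_{k1}d_{m_k}$ chargino exchange. Unitarity
and the Cauchy--Schwarz inequality give Eq.~(\ref{nbound}) and
$\|\chi\|\le\frac12\rho_2\|f\|$. The color sum equals
$2\|f+2P\chi\|^2+\|3n+P\chi\|^2$. For $\rho_2\le1$ it follows that
\beq
(1-\rho_2)^2\le R\le(1+\rho_2)^2
+\tfrac12\big(\tfrac54\rho_2+\tfrac1{12}\rho_1\big)^2 .
\eeq

\subsection{One--Loop Amplitude at Threshold}

At threshold only the channels $(6,1)$ and $(\bar3,0)$ survive in
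Eqs.~(\ref{suu}) and (\ref{sud}), so we label them by $c$ alone. The first
occurs for $uu$, $dd$ and $ud$, the second only for $ud$. From now on the $M_a$
are real, of either sign. Only the real parts of the loop corrections are then
needed. We use pole masses, neglect widths, and take $\as$ to be the five--flavor
$\overline{\rm MS}$ coupling at the scale $\mu$. Let
\beq
x_a=M_a^2/m^2,\qquad L=\ln(\mu^2/m^2),\qquad \ell=\ln(\mu^2/4m^2).
\eeq

We include all supersymmetric QCD corrections to the exchange of each gaugino.
We also include the EW gaugino loop at the gluino vertex, since it is
proportional to $M_e$ and so corrects the interference term. What remains at
${\cal O}(\as\alpha_e)$ are the EW gauge boson, $D$--term and wave function
corrections to gluino exchange. These form a gauge invariant set which is
proportional to $M_3$ and does not depend on the sign of $M_e$. They are
contained in ref.~\cite{germer}, and are added by matching below.

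After $\overline{\rm MS}$ subtraction of the infrared poles, the threshold value
of Eq.~(\ref{master}) becomes
\beq \label{amp}
{\cal A}_c=\frac1{m^2}\sum_a\frac{\alpha_a\kappa_a\widehat M_a}{1+x_a}\,,
\eeq
where
\begin{align}
\widehat M_e&=M_e\Big\{1+\frac{\as}{4\pi}\big[C_FU(x_3)+\kappa_3B(x_e)\big]
\Big\}-\frac{\as}{\pi}C_FT(x_3)M_3\,, \label{Me}\\
\widehat M_3&=M_3\Big\{1+\frac{\as}{4\pi}\big[C_FU(x_3)+\kappa_3B(x_3)
+\Gamma(x_3)\big]\Big\}-\sum_e\frac{\alpha_e}{\pi}C_eT(x_e)M_e\,. \label{M3}
\end{align}
In terms of
\beq
\Phi(z)=-\int_0^z\frac{\ln|t|\,dt}{1-t^2}\,,\qquad
h(x)=\Phi(x)-\Phi\Big(\frac{x-1}2\Big),
\eeq
the loop functions are
\begin{align}
B(x)={}&4-\pi^2-2L+4\ln(1+x)-\frac{4x\ln x}{1+x}
-2(x-3)\big[\Phi(1/x)+h(x)\big], \label{B}\\
T(x)={}&\frac12\Big[\ln\frac x4-(x-1)\ln\Big|1-\frac1x\Big|-(x-3)h(x)\Big],
\label{T}\\
U(x)={}&-\ell^2-2\ell-3L+\frac{\pi^2}6-7-2x+2\ln x
-2(x^2-1)\ln\Big|1-\frac1x\Big|\nonumber\\
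&-\frac{1-3x}{2(1-x)}+\frac{x^2\ln x}{(1-x)^2}\,, \label{U}\\
\Gamma(x)={}&\frac{23}3L+\frac23\ln\frac{m^2}{m_t^2}-4C_FT(x)+n_fQ(x)\nonumber\\
&+N\Big[\frac{22}3-4\ln2-\frac53\ln x-4\ln\Big(1+\frac1x\Big)
+4\Phi(1/x)-2(x-3)h(x)\Big], \label{G}\\
Q(x)={}&\frac1{1+x}\Big\{8\ln2-6
+(1-x)\Big[2-\frac1x-\frac{(1-x)^2}{x^2}\ln|1-x|\Big]\Big\}. \label{Q}
\end{align}
Here $N=3$ and $n_f=6$. In $\Gamma$ all squarks have mass $m$, and terms that
vanish for $m_t/m\to0$ are dropped. All functions are continuous at $x=1$. They
are derived in the Appendix.\footnote{The pure QCD part of Eq.~(\ref{M3}) is
not new: the corresponding hard coefficient was computed in ref.~\cite{hard}.
We derive it again so that all amplitudes are given in the same conventions.}
The same expressions describe two $SU(2)$ singlet squarks of hypercharges $Y$
and $Y'$, if one sets $\kappa_2=C_2=0$, $\kappa_1=YY'$ and
$C_1=(Y^2+Y'^2)/2$.

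The result passes four checks.
\begin{enumerate}
\item The real infrared poles, in units of $\as/4\pi$ times the Born amplitude,
add up to $-2C_F/\eps^2-(2C_F\ell+3C_F+C_c)/\eps$ for each gaugino, where
$C_c=2C_F+2\kappa_3$. This is the universal form for two massless quarks and a
heavy state with Casimir invariant $C_c$ \cite{bfs}.
\item The term $23L/3$ in $\Gamma$ compensates the running of $\as$.
\item For $x_3\to\infty$ we have $U\to3\ln x_3$. This is the known logarithmic
splitting between gaugino and gauge couplings caused by a heavy gluino
\cite{hikasa}.
\item In the same limit $xh(x)\to\ln x$, so that
$\Gamma\to-(\frac{11}3N-n_f)\ln x_3$. This turns $\as(m)$ into $\as(M_3)$, with
the beta function appropriate for six quarks and their squarks.
\end{enumerate}

\subsection{Resummation}

We use the factorization theorem of ref.~\cite{bfs}, in the form given in
Eq.~(2.9) of ref.~\cite{bpsw}. For $S$--wave production, at leading power in
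$\beta$ and up to NNLL accuracy,
\beq \label{fact}
\hat\sigma=\sum_cH_c(\mu)\int d\omega\,J_c\big(E-\tfrac\omega2\big)\,
W_c(\omega,\mu),\qquad E=\sqrt{\hat s}-2m\,.
\eeq
The potential function $J_c$ sums Coulomb exchange and includes bound states.
The soft function $W_c$ contains the threshold logarithms. These functions, and
the anomalous dimension of $H_c$, depend on the external particles and on $c$,
but not on the production mechanism. The hard function $H_c$ is a kinematic
constant times the square of the $\overline{\rm MS}$ subtracted threshold
amplitude. At NNLL accuracy it is needed at one loop.

At threshold the exchanged gaugino has $\hat t=-m^2$. It is therefore far off
shell for any mass, and enters only through $H_c\propto{\cal A}_c^2$. It follows
that
\beq \label{res}
\sigma^{\rm NNLL}=\sum_cR_c\,\sigma_{c,\rm QCD}^{\rm NNLL}\,,\qquad
R_c=(1+\xi_c)^2 ,
\eeq
where $1+\xi_c$ is the ratio of ${\cal A}_c$ to its value at $\alpha_e=0$. In
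this ratio $U$ cancels, and Eqs.~(\ref{amp})--(\ref{M3}) give
\begin{align}
\xi_c={}&\sum_e\alpha_e\frac{\kappa_e}{\kappa_3}\,\frac{1+x_3}{1+x_e}
\bigg\{\frac{M_e}{M_3}\bigg[\frac1{\as}
+\frac{\kappa_3[B(x_e)-B(x_3)]-\Gamma(x_3)}{4\pi}\bigg]
-\frac{C_F}\pi T(x_3)\bigg\}\nonumber\\
&-\sum_e\frac{\alpha_e}\pi C_e\frac{M_e}{M_3}T(x_e)\,. \label{xi}
\end{align}
The term with $1/\as$ is the LO value $\xi_c^{(0)}$. For the wino,
$\kappa_2/\kappa_3$ is $3/4$ in the sextet and $9/8$ in the antitriplet.

Since $R_c$ does not depend on $\hat s$, Eq.~(\ref{res}) holds for partonic and
hadronic cross sections alike. For $uu$ and $dd$ the resummed ratio is $R_6$,
whatever the parton densities. For $ud$ it is an average of $R_6$ and
$R_{\bar3}$. The weights are $1/3$ and $2/3$ at Born level, and soft and Coulomb
gluons change only these weights.

Terms of higher order in $\beta$, and the EW loops left out above, are included
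by the usual additive matching. One adds the fixed--order results of
refs.~\cite{nlo,germer} to Eq.~(\ref{res}), and subtracts the terms of order
$\as^2$, $\as\alpha$, $\alpha^2$, $\as^3$ and $\as^2\alpha$ in its expansion.

\section{Numerical Results}

All numbers in this Section follow from inserting parameters into the formulas
above; no integration over parton densities has been performed. We take
$\mu=m=3$ TeV, $\as=0.0775$, $\alpha_2=0.032$ and $m_t=173$ GeV, and omit the
bino.

The condition $\rho_2\le32/33$ then holds for $0.23\le|M_3|/m\le4.4$. This
includes the range $1<|M_3|/m\lesssim3$ singled out in ref.~\cite{agashe}. For
the sum over all pairs of doublet squarks, Eq.~(\ref{boundud}) gives
\beq
0.35\le R\le2.00\quad(|M_3|=m),\qquad 0.24\le R\le2.31\quad(|M_3|=2m).
\eeq
The extremes $0.60$ and $1.55$ found in ref.~\cite{bddk} lie inside the first
range. They were obtained with a larger $\as$, and include squark--antisquark
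pairs.

The one--loop terms require the values
\begin{gather*}
B(\tfrac19)=14.55,\quad B(1)=6.77,\quad B(4)=-5.93,\quad
\Gamma(1)=34.53,\quad\Gamma(4)=6.80,\\
T(\tfrac19)=0.864,\quad T(1)=\tfrac{\pi^2}8-\ln2=0.541,\quad T(4)=0.218 .
\end{gather*}
The resulting ratios are listed in Table~\ref{tab}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c||c|c||c|c||c|c|}
\hline
 & & \multicolumn{2}{c||}{$\xi_c/\xi_c^{(0)}$} & \multicolumn{2}{c||}{$R_6$}
 & \multicolumn{2}{c|}{$R_{\bar3}$}\\
$M_3/m$ & $M_2/m$ & $6$ & $\bar3$ & LO & NNLL & LO & NNLL\\
\hline\hline
1 & $+1$   & 0.76 & 0.76 & 1.72 & 1.52 & 2.14 & 1.83\\
1 & $+1/3$ & 0.74 & 0.69 & 1.41 & 1.29 & 1.64 & 1.42\\
1 & $-1$   & 0.79 & 0.80 & 0.48 & 0.57 & 0.29 & 0.40\\
2 & $+1$   & 0.96 & 0.89 & 1.92 & 1.89 & 2.50 & 2.30\\
2 & $-1$   & 0.99 & 0.92 & 0.38 & 0.38 & 0.18 & 0.22\\
\hline
\end{tabular}
\caption{Ratio of the cross sections with and without the wino in the two
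$S$--wave channels, at leading power in $\beta$. EW gauge boson, $D$--term and
wave function corrections are not included. The second line approximates
gaugino mass unification.}
\label{tab}
\end{center}
\end{table}

For $M_3=m$ the corrections reduce $|\xi_c|$ by 20 to 30\%. Rescaling the
resummed QCD cross section by the LO ratio would thus overestimate $|R_c-1|$ by
a factor between 1.2 and 1.5. The main cause is the term proportional to $N$ in
$\Gamma$. It stems from the color charge of the gluino, and has no counterpart
in wino exchange. The usual scale variation does not cover this effect:
choosing $\mu=m/2$ lowers $|\xi_c^{(0)}|$ by only about 7\%.

For $M_3=2m$ the function $\Gamma$ is much smaller, and the color dependent term
$\kappa_3[B(x_2)-B(x_3)]$ becomes comparable to it. The two terms partly cancel
in the sextet and add in the antitriplet. No common choice of scale in the LO
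formula can then reproduce both channels.

Table~\ref{tab} describes the resummed part of the cross section. At the LHC
the mean squared center--of--mass momentum of 3 TeV squarks is about $m^2/3$
\cite{agashe}, so corrections of relative order $\beta^2$ are not negligible. A
prediction for the total rate should therefore include the matching described
in Sec.~2.5. The bounds of Secs.~2.2 and 2.3 are exact in $\beta$.

\section{Summary and Conclusions}

We have derived the one--loop threshold amplitude for squark--squark production
through EW gaugino exchange, and the exact range of the LO effect. The results
have three consequences:
\begin{itemize}
\item Wino and bino exchange can now be included with the same logarithmic
accuracy in QCD as gluino exchange. It suffices to multiply each flavor and
color channel of an existing NNLL calculation by $(1+\xi_c)^2$.
\item For a gluino as heavy as the squarks, the relative EW contribution near
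threshold is markedly smaller than at LO. Its dependence on the
renormalization scale cancels at the order computed. Both facts matter if the
rate is used to determine the sign of $M_2/M_3$, as proposed in
ref.~\cite{bddk}.
\item At LO, the squark and gluino masses alone fix how much an unknown EW
gaugino sector can change the rate. No scan over its parameters is needed.
\end{itemize}
The resummation of EW Sudakov logarithms, and the corresponding analysis of
squark--antisquark production, remain open.

\appendix
\section{One--Loop Calculation}

We work in Feynman gauge in $4-2\eps$ dimensions, and set $m=1$. Both squarks
have momentum $p=(p_1+p_2)/2$. The exchanged gaugino has squared mass $x$ and
momentum $q=p_1-p$. Then
\beq
p^2=p\cdot p_1=1,\qquad q^2=q\cdot p_1=-1,\qquad p\cdot q=0 .
\eeq
Between the external spinors we may replace $\slashed p_1\slashed p\to2$,
$\slashed p_1\slashed q\to-2$ and
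$\slashed q\slashed p=-\slashed p\slashed q\to1$. Setting $\beta=0$ before
integration selects the hard region, which defines $H_c$.

By Bose symmetry the $t$-- and $u$--channel receive the same relative
correction. We quote it in units of $\as/4\pi$. A loop momentum that appears
linearly in a numerator can be replaced by its projection on the plane of $p$
and $q$; this step is also denoted by an arrow.

\subsection{Integrals}

With $w=1+x$, the denominators are
\begin{gather}
D_0=k^2,\qquad D_1=k^2-2p_1\cdot k,\qquad D_2=k^2+2p_2\cdot k,\nonumber\\
D_{3,4}=k^2\mp2p\cdot k,\qquad D_G=k^2-2q\cdot k-w .
\end{gather}
As usual at threshold, they are linearly dependent:
\beq \label{pf}
D_1+D_2-2D_G=2w,\quad D_0+D_1-D_3-D_G=w,\quad D_3+D_4=2D_0 .
\eeq
We define $\int_k=(\mu^2e^{\gamma_E})^\eps\int d^{4-2\eps}k/(i\pi^{2-\eps})$
and $I_{ij\ldots}=\int_k1/(D_iD_j\cdots)$. The tadpole, and the bubble with one
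massless line, are
\begin{align}
a(y)&=y\,(\Delta+1-\ln y),\qquad\Delta\equiv1/\eps+L,\nonumber\\
b(r;y)&=\Delta+2-\ln y+\frac{y-r}r\ln\Big|1-\frac ry\Big|,
\end{align}
where $y$ is the squared mass and $r$ the squared momentum. Thus $I_{01}=0$,
$I_{13}=b(-1;1)$, $I_{0G}=b(-1;x)$ and $I_{1G}=b(1;x)$. The two soft triangles
reduce to Euler beta functions:
\beq
I_{013}=-\frac{\cal N}{4\eps^2},\qquad
I_{012}=\frac{e^{i\pi\eps}{\cal N}}{4\eps^2},\qquad
{\cal N}=e^{\eps\ell}\Big(1-\frac{\pi^2\eps^2}{12}+\ldots\Big).
\eeq

The Feynman denominator is $y^2+v(w-2y)$ for the set $\{0,3,G\}$, and
$y(y+x-1)+v(3-x-2y)$ for $\{1,3,G\}$. In both cases $0\le v\le y\le1$, and
$1-y$ is the parameter of the massless line. We integrate over $v$, shift $y$
in the second case, and substitute $t=y/(w-y)$. This gives
\begin{align}
I_{03G}&=-\int_0^1\frac{dy}{w-2y}\ln\frac{w-y}y=-\Phi(1/x),\\
\re\,I_{13G}&=-\int_{x-1}^x\frac{dy}{w-2y}\ln\frac{w-y}{|y|}=-h(x).
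\end{align}
With $D_0$ squared we find, up to terms of ${\cal O}(\eps)$,
\begin{align}
I_{003G}&=\mu^{2\eps}\int_0^1dy\,\frac{1-y}{w-2y}
\Big[y^{-2-2\eps}-\big(y(w-y)\big)^{-1-\eps}\Big]\nonumber\\
&=\frac1w\Big[\frac\Delta2-1-\ln w+\frac xw\ln x\Big],
\end{align}
where the singular terms at $y=0$ are integrated by analytic continuation in
$\eps$. The integral $I_{01G}=I_{02G}$ will cancel.

\subsection{Electroweak Gaugino Exchange}

{\bf Corrections connecting the two lines} have color factor $\kappa_3$. The
gaugino propagator gives $-w/D_G$ relative to the Born amplitude.

For a gluon between the two quarks the numerator is
\beq
\gamma_\mu(\slashed p_2+\slashed k)(\slashed p_1-\slashed k)\gamma^\mu
\to8-2(D_1+D_2)+2\eps D_0 ,
\eeq
and the denominator is $D_0D_1D_2D_G$. The last term multiplies a finite
integral and drops out. Using Eq.~(\ref{pf}),
\beq
X_1=8I_{012}+4(x-1)I_{01G}\,.
\eeq
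For a gluon between a quark and the squark of the other line, the numerator is
\beq \label{num}
(\slashed p_1-\slashed k)(2\slashed p-\slashed k)\to4-D_0+2D_3 ,
\eeq
and the denominator is $D_0D_1D_3D_G$. Each of the two diagrams gives
\beq
X_2=4I_{013}-4I_{03G}+(x-3)I_{13G}-2(x-1)I_{01G}\,.
\eeq
A gluon between the squarks has numerator $(2p-k)\cdot(2p+k)=4-D_0$. The
quartic vertex from the $SU(3)$ $D$--term adds $-D_0$. Together they give
\beq
X_3=-w\int_k\frac{4-2D_0}{D_0D_3D_4D_G}=-4wI_{003G}+2wI_{03G}\,,
\eeq
where we used the symmetry $D_3\leftrightarrow D_4$. The sum is
\beq
X_1+2X_2+X_3=8(I_{012}+I_{013})+2(x-3)(I_{13G}+I_{03G})-4wI_{003G}\,.
\eeq
Its real part is $-2/\eps+B(x)$, with $B$ as in Eq.~(\ref{B}).

\medskip
{\bf Corrections within one line} have color factor $C_F$. The gluon vertex
diagram has the numerator (\ref{num}) and denominator $D_0D_1D_3$, so that
\beq
V=4I_{013}-I_{13}=-\frac{\cal N}{\eps^2}-\frac1\eps-\ell-2 .
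\eeq
The gluon does not contribute to the on--shell wave function factors. For the
quark the integral is scaleless. For the squark it is proportional to
$2b+4\,\partial b/\partial r$ at $r=y=1$, which vanishes because
$\partial b/\partial r=-(\Delta+2)/2$ there in dimensional regularization. The
gluino loops give
\begin{align}
Z_q&=-2\int_0^1dv\,v\,\big[\Delta-\ln(v+(1-v)x_3)\big]
=-\Delta-\frac{1-3x_3}{2(1-x_3)}+\frac{x_3^2\ln x_3}{(1-x_3)^2},\\
Z_{\tilde q}&=-2\frac{\partial}{\partial r}\big[(r-x_3)b(r;x_3)\big]_{r=1}
\nonumber\\
&=-2\Big[\Delta+1+x_3-\ln x_3+(x_3^2-1)\ln\Big|1-\frac1{x_3}\Big|\Big].
\end{align}
The EW couplings need no infinite renormalization at ${\cal O}(\as)$. To restore
supersymmetry in dimensional regularization, each EW gaugino coupling must be
multiplied by $1-\as C_F/8\pi$ \cite{mv}. This contributes $-1$. The total is
\beq
2V+Z_q+Z_{\tilde q}-1=-\frac2{\eps^2}-\frac{2\ell+5}\eps+U(x_3),
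\eeq
with $U$ as in Eq.~(\ref{U}).

\medskip
{\bf Gaugino loops at a vertex} are the last class; baryon number conservation
excludes a box with four gaugino vertices. Let a gaugino $a'$ correct the
vertex of the exchanged gaugino $a\ne a'$, and let $k$ be the momentum of the
internal quark. The spinor chain is
\beq
P_L(\slashed q+M_a)P_R\,\slashed k\,P_L(\slashed k+\slashed p+M_{a'})P_L
=M_{a'}\,\slashed q\slashed kP_L\to M_{a'}\,k\cdot p_1\,P_L .
\eeq
The denominators are $E_1=k^2$, $E_3=(k-q)^2-1$ and $E_G=(k+p)^2-x_{a'}$. They
define the same scalar integrals as $D_1$, $D_3$ and $D_G$ with $x=x_{a'}$.
Since $2k\cdot p_1=E_G-E_3+x-3$,
\beq \label{Tint}
\re\int_k\frac{k\cdot p_1}{E_1E_3E_G}
=\frac12\re\big[I_{13}-I_{1G}+(x-3)I_{13G}\big]=T(x_{a'}).
\eeq
Relative to the Born diagram there are two more vertices, three more
propagators and the loop measure. They supply the factor
\[
(-i)^2\,8\pi\alpha_{a'}C_{a'}\cdot i^3\cdot\frac{i}{16\pi^2}
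=-\frac{\alpha_{a'}C_{a'}}{2\pi}\,.
\]
Adding both lines, the mass in the numerator of the exchanged propagator is
shifted by $-(\alpha_{a'}/\pi)C_{a'}T(x_{a'})M_{a'}$. This gives the last terms
of Eqs.~(\ref{Me}) and (\ref{M3}), and completes the derivation of
Eq.~(\ref{Me}).

\subsection{Gluino Exchange}

Now $x=x_3$. In both vertex corrections the color factor $C_F$ becomes
$C_F-N/2$, and in $X_2$ the factor $\kappa_3$ becomes $\kappa_3+N/2$. The
gluino vertex loops thus give $-4(C_F-N/2)T$.

The gluon can also attach to the gluino. The mass term of the gluino line then
yields the factor $2q_\mu-\gamma_\mu\slashed k$. If the other end is on the
quark, the color factor is $N/2$, the denominator is $D_0D_1D_G$, and
\beq
(2q_\mu-\gamma_\mu\slashed k)(\slashed p_1-\slashed k)\gamma^\mu
\to2(x-1)+2D_G+D_1+(1-2\eps)D_0 .
\eeq
If it is on the squark, the color factor is $-N/2$, the denominator is
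$D_0D_4D_G$, and $(2q_\mu-\gamma_\mu\slashed k)(2p+k)^\mu\to-D_4$. Summed over
both lines, the coefficient of $N$ is
\begin{align}
&-V+X_2+2T+2(x-1)I_{01G}+2I_{0G}+(1-2\eps)I_{1G}\nonumber\\
&\qquad=2I_{13}+2I_{0G}-2+4\Phi(1/x)-2(x-3)h(x). \label{Nterm}
\end{align}

Next we write the inverse gluino propagator as
$\slashed q(1+\sigma_V)-M_3(1+\sigma_S)$, with $r=q^2$:
\begin{align}
r\,\sigma_V(r)&=N(1-\eps)\big[(r+x)b(r;x)-a(x)\big]
+n_f\big[(r-1)b(r;1)+a(1)\big],\nonumber\\
\sigma_S(r)&=N\big[4b(r;x)-2\big].
\end{align}
After on--shell mass renormalization, the relative change of the mass term of
the propagator at $r=-1$ is
\begin{align}
&\frac{1-x}w\big[\sigma_S(-1)-\sigma_S(x)+\sigma_V(x)\big]
-\frac2w\sigma_V(-1)\nonumber\\
&\qquad=N\Big[-\Delta+\ln x+2(x-1)\ln\Big(1+\frac1x\Big)\Big]
+n_f\big[Q(x)-\Delta\big]. \label{self}
\end{align}

The poles of Eqs.~(\ref{Nterm}) and (\ref{self}) combine to $(3N-n_f)/\eps$,
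which is removed by the $\overline{\rm MS}$ renormalization of $\as$.
Supersymmetry is restored by multiplying the gluino coupling by
$1+(\as/4\pi)(2N/3-C_F/2)$ \cite{mv,nlo}. The $C_F$ part is already contained
in $U$, and the rest adds $4N/3$. Finally, the conversion to the five--flavor
coupling adds
\beq
\frac{2N}3(L-\ln x)+\frac{n_f}3L+\frac23\ln\frac{\mu^2}{m_t^2}\,.
\eeq
The sum of these terms and $-4C_FT$ is the function $\Gamma$ of Eq.~(\ref{G}).

\end{document}
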